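\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\dO}{\delta_\Omega}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\def\le{\leqslant}
\def\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title{Sharp Gromov hyperbolicity constants for Denjoy domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Gromov hyperbolicity constant of every Denjoy domain up to
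a universal additive error. The formula involves only the Euclidean sizes
and positions of the gaps in the boundary, and it is the same for the
Poincar\'e and the quasihyperbolic metric. For general plane domains we show
that the difference of the two constants is unbounded, but that each is
bounded by a universal linear function of the other.
\end{abstract}

\maketitle

\section{Introduction}

Gromov hyperbolicity measures how far a metric space is from a tree. A plane
domain $\Omega$ carries two natural metrics to which this notion applies, the
Poincar\'e metric $h_\Omega$ and the quasihyperbolic metric $k_\Omega$. One
would like to read off from the Euclidean shape of $\Omega$ whether they are
Gromov hyperbolic, and with what constant. The general characterizations in
\cite{BHK,BB,KN} are in terms of geodesics or conformal models. More explicit
answers are possible for Denjoy domains, whose complement lies in the real
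axis.

H\"ast\"o, Lind\'en, Portilla, Rodr\'iguez and Tour\'is \cite{HLPRT} studied
the Denjoy domains with
\begin{equation}\label{train}
\Omega\cap\R=(-\infty,0)\cup\bigcup_{n\ge1}(a_n,b_n),
\qquad 0\le a_n<b_n\le a_{n+1},
\end{equation}
and $a_n\to\infty$. Their main theorem says that both metrics are Gromov
hyperbolic if $\liminf(b_n-a_n)/a_n>0$, and that neither is if
$(b_n-a_n)/a_n\to0$. H\"ast\"o, Portilla, Rodr\'iguez and Tour\'is \cite{HPRT}
then proved that the two metrics are simultaneously Gromov hyperbolic in every
Denjoy domain, and characterized this property by Euclidean distances. Buckley
and Herron \cite{BuH} extended the equivalence of the two metrics to all plane
domains. Criteria in terms of hyperbolic distances and lengths are given in
\cite{APRT,PRT}.

These results decide when the hyperbolicity constant is finite. In this
article we compute it, for every Denjoy domain, up to a universal additive
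error. We write $\hyp(d)\in[0,\infty]$ for the best constant in Gromov's
four-point condition for a metric $d$. The thin triangles constant used in
\cite{HLPRT} lies between $\frac14\hyp(d)$ and $4\hyp(d)$.

Let $\Omega$ be a Denjoy domain, let $G=\Omega\cap\R$, and let $\dO$ be the
Euclidean distance to $\partial\Omega$. For $\Imag z>0$ put
\[
\Phi(z)=\max\Big\{1,\ \inf_{t\in G}\frac{|z-t|^2}{\dO(t)\Imag z}\Big\}.
\]
Thus $\Phi(z)$ is large when every component of $G$ looks small from $z$. An
\emph{admissible arc} is a compact subarc $\tau$, possibly a point, of an open
semicircle in the upper half-plane with both endpoints in $G$. Define
\[
\Phi(\tau)=\inf_\tau\Phi,\qquad
\ell(\tau)=\int_\tau\frac{|dz|}{\Imag z},\qquad
\Lambda(\Omega)=\sup_\tau\ \min\big\{\Phi(\tau)^2,\ \Phi(\tau)e^{\ell(\tau)/2}\big\},
\]
where $\tau$ runs over the admissible arcs. Our main result is the following.

\begin{theorem}\label{main}
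There is an absolute constant $C$ such that, for every Denjoy domain $\Omega$
and for both $\kappa=h$ and $\kappa=k$,
\[
\log\Lambda(\Omega)-C\le\hyp(\kappa_\Omega)\le\log\Lambda(\Omega)+C .
\]
In particular, $\hyp(h_\Omega)$ and $\hyp(k_\Omega)$ are both infinite or
differ by at most $2C$.
\end{theorem}

For the quasihyperbolic metric the theorem holds in every dimension; see
Remark~\ref{higher}. For the domains \eqref{train} it gives the optimal
quantitative form of the sufficient condition in \cite{HLPRT}.

\begin{corollary}\label{twothirds}
Suppose that $\Omega$ satisfies \eqref{train} and $b_n\ge(1+\e)a_n$ for all
$n$, where $0<\e\le1$. Then, for $\kappa=h,k$,
\[
\hyp(\kappa_\Omega)\le\tfrac23\log(1/\e)+C
\]
with $C$ absolute. The coefficient $\frac23$ is best possible.
\end{corollary}

The theorem also gives the exact range of the hyperbolicity constant in terms
of the porosity of the boundary at the points of $G$,
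\[
P(\Omega)=\sup_{x\in G,\ 0<r<\diam G}\
\frac{r}{\max\{\dO(t):\ t\in G,\ |t-x|\le r\}} .
\]

\begin{corollary}\label{porous}
For every Denjoy domain and for $\kappa=h,k$,
\[
\tfrac12\log P(\Omega)-C\le\hyp(\kappa_\Omega)\le2\log P(\Omega)+C
\]
with $C$ absolute. The coefficients $\frac12$ and $2$ are best possible.
\end{corollary}

So Gromov hyperbolicity is equivalent to $P(\Omega)<\infty$. This qualitative
statement contains the main theorem of \cite{HLPRT}, and should be regarded as
a variant of the characterization in \cite{HPRT}.

It is natural to ask whether the last assertion of Theorem~\ref{main} holds
without the Denjoy hypothesis. It does not, but a linear comparison does. This
sharpens \cite[Theorem~B]{BuH}.

\begin{theorem}\label{general}
\begin{enumerate}
\item There is an absolute constant $C$ such that every domain
$\Omega\subset\C$ with at least two boundary points satisfies
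\[
C^{-1}\big(1+\hyp(k_\Omega)\big)\le1+\hyp(h_\Omega)\le C\big(1+\hyp(k_\Omega)\big).
\]
\item If $A=\{1<|z|<1+\e\}$ and $0<\e\le1$, then $\hyp(h_A)\ge\pi^2/(2\e)$
and $\hyp(k_A)\le\pi/\e+C$. Hence $\hyp(h_A)-\hyp(k_A)\to\infty$ as $\e\to0$.
\end{enumerate}
\end{theorem}

We do not determine the best constant in (1). By (2) it is at least $\pi/2$.

\section{Definitions and notation}

The letters $c$ and $C$ stand for positive absolute constants whose values may
vary, and $O(1)$ for a quantity bounded by such a constant. We write $\HH$ for
the upper half-plane and $\DD$ for the unit disk. A \emph{Denjoy domain} is a
set $\Omega=\C\setminus E$, where $E\subsetneq\R$ is closed and has at least
two points. Its \emph{gaps} are the components of $G=\R\setminus E$.

The Poincar\'e metric $h_\Omega$ has curvature $-1$ and density
$\lambda_\Omega$, and the quasihyperbolic metric $k_\Omega$ has density
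$1/\dO$. Both are proper and geodesic. The symbol $\kappa$ denotes either of
them, and we often drop the subscript. Recall that $\lambda_\Omega\le2/\dO$ and
that $\lambda_\Omega$ decreases when $\Omega$ increases. We also use Hempel's
estimate \cite{He}, with its constant $4.37\ldots$ rounded up:
\begin{equation}\label{hempel}
\lambda_{\C\setminus\{0,1\}}(z)\ge\frac1{|z|\,(5+|\log|z||)} .
\end{equation}

Four points of a metric space $(X,d)$ determine three sums
\[
d(x,y)+d(z,w),\qquad d(x,z)+d(y,w),\qquad d(x,w)+d(y,z).
\]
Their \emph{defect} is half the difference between the largest and the second
largest sum, and $\hyp(X)=\hyp(d)$ is the supremum of all defects.
Equivalently, with $(x|y)_w=\frac12(d(x,w)+d(y,w)-d(x,y))$, it is the least
$\eta$ such that $(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\eta$ always holds.

A triangle is \emph{$R$-thin} if each side lies within distance $R$ of the
union of the other two. We need three standard facts about a geodesic space
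$X$.
\begin{enumerate}
\item[(T1)] Geodesic triangles are $4\hyp(X)$-thin \cite[p.~41]{GH}.
\item[(T2)] If the geodesic triangles with vertices in a subset $V$ are
$R$-thin, then $\hyp(V)\le3R$. Indeed, for points of $V$ we then have
$d(w,[x,y])-2R\le(x|y)_w\le d(w,[x,y])$ and
$d(w,[x,y])\ge d(w,[x,z]\cup[z,y])-R$.
\item[(T3)] Triangles whose sides are $L$-bi-Lipschitz images of intervals are
$C_L(1+\hyp(X))$-thin, where $C_L$ depends only on $L$. This is the stability
of quasigeodesics \cite[III.H.1.7]{BrH}, applied after dividing the metric by
$1+\hyp(X)$.
\end{enumerate}

The next two lemmas are also well known.

\begin{lemma}\label{proj}
Let $\hyp(X)\le\eta$, let $\g$ be a geodesic segment in $X$, and let $p,p'$ be
points of $\g$ nearest to $x,x'$, respectively.
\begin{enumerate}
\item $d(x,q)\ge d(x,p)+d(p,q)-4\eta$ for every $q\in\g$.
\item If $d(p,p')>5\eta$, then $d(x,x')\ge d(x,p)+d(p,p')+d(p',x')-10\eta$.
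\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in[p,q]$ be at distance $t=(x|q)_p$ from $p$. The four-point condition
for $x,u,p,q$ gives $d(x,u)\le d(x,p)-t+2\eta$. So $t\le2\eta$, which is (1).
By (1),
\[
d(x,p')+d(x',p)\ge d(x,p)+d(x',p')+2d(p,p')-8\eta .
\]
If $d(p,p')>5\eta$, the left side exceeds $d(x,p)+d(x',p')+2\eta$. It is
therefore at most $d(x,x')+d(p,p')+2\eta$, and (2) follows.
\end{proof}

\begin{lemma}\label{shadow}
In a proper metric space, let $T$ be a compact connected set lying within
distance $r$ of a geodesic segment or line $\g$. If $p,q\in\g$ are within
distance $r$ of $T$, then every point of $\g$ between them is within distance
$2r$ of $T$.
\end{lemma}

\begin{proof}
Such a point $u$ divides $\g$ into two parts. Their closed $r$-neighbourhoods
cover $T$ and both meet $T$. So some $z\in T$ is within $r$ of a point in each
part, and $u$ is within $r$ of one of these two points.
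\end{proof}

\section{The hyperbolicity constant of a double}

Let $X$ be a proper geodesic space, let $S\subset X$ be closed and nonempty,
and put $\rho=d(\cdot,S)$. The \emph{double} $DX$ consists of $X$ and a second
copy $\{\bar x:x\in X\}$, glued along $S$, with
\[
d(x,\bar y)=\min_{s\in S}\big(d(x,s)+d(s,y)\big).
\]
The Gromov hyperbolic doubles were characterized in \cite[Theorem~3.2]{APRT}.
We need the value of the constant. Set
\[
W=\sup_\sigma\ \min\big\{2\min_\sigma\rho,\ \min_\sigma\rho+\tfrac12|\sigma|\big\},
\]
where $\sigma$ runs over the subsegments, including points, of geodesics with
both endpoints in $S$, and $|\sigma|$ is the length. Note that $\rho\le W$ on
every such geodesic. Since long segments can be shortened, $W$ is also the
supremum of $\mu+\ell/2$ over all pairs $(\mu,\ell)$ such that $\rho\ge\mu$ on
some $\sigma$ of length $\ell\le2\mu$.

\begin{theorem}\label{double}
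If $\hyp(X)\le\eta<\infty$, then $W-8\eta\le\hyp(DX)\le W+13\eta$.
\end{theorem}

\begin{proof}
For $x,y,p\in X$ and any geodesic $[x,y]$ we have
\begin{equation}\label{cross}
d(x,y)+2\min_{[x,y]}\rho-8\eta\le d(x,\bar y)\le d(x,p)+2\rho(p)+d(p,y).
\end{equation}
The second inequality is clear. The first follows from Lemma~\ref{proj}(1) by
projecting $s\in S$ to $[x,y]$.

\emph{The lower bound.} Let $\sigma=[m,n]$ have length $\ell\le2\mu$, with
$\rho\ge\mu$ on $\sigma$. Extend $\sigma$ in both directions along its
geodesic until $\rho$ first equals $\ell/2$. This gives a segment
$[m',n']\supset[m,n]$, of length $L$ say, on which $\rho\ge\ell/2$. By
\eqref{cross},
\begin{align*}
d(m',\bar n')+d(n,\bar m)&\ge(L+\ell)+(\ell+2\mu)-16\eta,\\
d(m',n)+d(\bar m,\bar n')&=L+\ell,\\
d(m',\bar m)+d(n,\bar n')&\le d(m',m)+\ell+d(n,n')+\ell=L+\ell .
\end{align*}
So the defect of $m',n,\bar m,\bar n'$ is at least $\mu+\ell/2-8\eta$.

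\emph{The upper bound.} Four points in one copy have defect at most $\eta$.
Consider next $x_1,x_2,x_3,\bar y$. For $i=1,2$ let $s_i\in S$ realize
$d(x_i,\bar y)$, and let $p$ be a point of $[s_1,s_2]$ nearest to $y$.
Lemma~\ref{proj}(1) and \eqref{cross} give
\begin{align*}
d(x_i,\bar y)&\ge d(x_i,p)+d(p,y)-4\eta\qquad(i=1,2),\\
d(x_3,\bar y)&\le d(x_3,p)+d(p,y)+2W .
\end{align*}
By the four-point condition for $x_1,x_2,x_3,p$, the sum
$d(x_1,x_2)+d(x_3,\bar y)$ exceeds the larger of the other two by at most
$2W+6\eta$. By symmetry the defect is at most $W+3\eta$.

It remains to consider $x_1,x_2,\bar y_1,\bar y_2$. Put
\begin{gather*}
\Sigma_0=d(x_1,x_2)+d(y_1,y_2),\\
\Sigma_1=d(x_1,\bar y_1)+d(x_2,\bar y_2),\qquad
\Sigma_2=d(x_1,\bar y_2)+d(x_2,\bar y_1).
\end{gather*}
Since $d(x,\bar y)\ge d(x,y)$, we have
$\Sigma_0\le\max\{\Sigma_1,\Sigma_2\}+2\eta$. By symmetry it suffices to bound
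$\Sigma_1-\max\{\Sigma_0,\Sigma_2\}$.

Let $\g\colon[0,L]\to X$ be a geodesic such that $\g(0)\in S$ realizes
$d(x_1,\bar y_2)$ and $\g(L)\in S$ realizes $d(x_2,\bar y_1)$. Let $\g(u_i)$
and $\g(v_i)$ be points of $\g$ nearest to $x_i$ and $y_i$, and let $H$ be the
sum of the distances from $x_1,x_2,y_1,y_2$ to $\g$. Let $\rho_i$ be the
minimum of $\rho\circ\g$ between $u_i$ and $v_i$, and put $p=v_1-u_1$,
$q=u_2-v_2$. Interchanging the indices and reversing $\g$ if necessary, we
assume $\rho_1\le\rho_2$. Then $u_1,u_2,v_1,v_2$ all lie in
$[\rho_1,L-\rho_1]$. By \eqref{cross} and Lemma~\ref{proj}(1),
\[
\Sigma_1\le H+|p|+|q|+2\rho_1+2\rho_2,\qquad
\Sigma_2\ge H+2L-p-q-16\eta .
\]
Writing $p^+=\max\{p,0\}$, we obtain
\begin{equation}\label{S12}
\tfrac12(\Sigma_1-\Sigma_2)\le p^++q^++\rho_1+\rho_2-L+8\eta .
\end{equation}

Note that $p+q=(u_2-u_1)+(v_1-v_2)$. Hence, if $\min\{p,q\}\le0$ or
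$\min\{u_2-u_1,v_1-v_2\}\le5\eta$, then $p^++q^+\le L-2\rho_1+5\eta$. In this
case the right side of \eqref{S12} is at most
$\rho_2-\rho_1+13\eta\le W+13\eta$.

Otherwise $p,q>0$, and Lemma~\ref{proj}(2) gives $\Sigma_0\ge H+p+q-20\eta$.
Using also $p\le L-2\rho_1$ in \eqref{S12}, we find
\[
\tfrac12(\Sigma_1-\Sigma_0)\le\rho_1+\rho_2+10\eta,\qquad
\tfrac12(\Sigma_1-\Sigma_2)\le q+\rho_2-\rho_1+8\eta .
\]
The smaller of these two bounds is at most the first and at most their mean.
It is thus at most $\min\{2\rho_2,\rho_2+q/2\}+10\eta$. Taking
$\sigma=\g([v_2,u_2])$ shows that this is at most $W+10\eta$.
\end{proof}

\section{The hyperbolicity constant of a Denjoy domain}

In this section $\Omega$ is a Denjoy domain, $X=\HH\cup G$ carries the
restriction of $\kappa_\Omega$, and $\rho(z)=\kappa_\Omega(z,G)$. Folding a
curve into the closed upper half-plane preserves its length. Hence $X$ is a
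proper geodesic space, and $(\Omega,\kappa)$ is its double along $G$. We shall
show that $W=\log\Lambda(\Omega)+O(1)$.

The first assertion of the next lemma is in \cite{HLPRT}. The second compares
$k$ with a version of the Gehring--Osgood $j$-metric, for which see \cite{Ha}.

\begin{lemma}\label{half}
We have $\hyp(X)\le C$ for both metrics. Moreover, if
$R(z,w)=|z-w|+\dO(z)+\dO(w)$, then
\begin{equation}\label{kformula}
k(z,w)=\log\frac{R(z,w)^2}{\dO(z)\dO(w)}+O(1),\qquad z,w\in X .
\end{equation}
\end{lemma}

\begin{proof}
Since $X$ is simply connected, the inclusion $X\to\Omega$ lifts to a map $f$
from $X$ into the universal cover $\DD$. Geodesics lift to geodesics of the
same length. So $f$ is an isometric embedding of $(X,h)$, and
$\hyp(X,h)\le\hyp(h_\DD)$.

Write $R=R(z,w)$. Above $z$, at height $s$, we have
$\dO\ge\max\{s,\dO(z)\}$. So the vertical segment from $z$ to height $R$ has
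$k$-length at most $1+\log(R/\dO(z))$, and likewise for $w$. The horizontal
segment joining their tops has $k$-length at most $1$. This gives the upper
bound in \eqref{kformula}. Conversely, on any curve from $z$ to $w$ the initial
piece of Euclidean length $|z-w|/2$ has $k$-length at least
\[
\log\Big(1+\frac{|z-w|}{2\dO(z)}\Big)\ge\log\frac{R}{4\dO(z)},
\]
because $\dO$ is $1$-Lipschitz and so $R\le2(|z-w|+\dO(z))$. The same applies
to the final piece, and \eqref{kformula} follows.

Put $z^*=\Real z+i\dO(z)$. As $\Imag z\le\dO(z)$, the number $R$ is comparable
to $|z^*-w^*|+|z^*-\overline{w^*}|$. So \eqref{kformula} and the distance
formula in $\HH$ give $k(z,w)=h_\HH(z^*,w^*)+O(1)$, whence $\hyp(X,k)\le C$.
\end{proof}

Next we locate the geodesics; compare the quasigeodesics in \cite{HPRT}. We
use repeatedly that a point $z$ of a semicircle orthogonal to $\R$ is at
distance at most $\sqrt2\Imag z$ from the nearer endpoint.

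\begin{lemma}\label{circle}
Let $a,b\in G$ be distinct, let $\g$ be a geodesic from $a$ to $b$ in $X$, and
let $\Gamma\subset X$ be the closed semicircle from $a$ to $b$. Then the
Hausdorff $\kappa$-distance between $\g$ and $\Gamma$ is at most $C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{shadow} it suffices to bound $t=\kappa(z,\g)$ for
$z\in\Gamma\setminus\g$.

Let $\kappa=k$, and let $a$ be the endpoint nearer to $z$. Then
$R(a,z)\le5\dO(z)$ and $R(z,b)\le2R(a,b)$. So \eqref{kformula} gives
$(a|b)_z\le C$, and Lemma~\ref{proj}(1) gives $t\le(a|b)_z+4\hyp(X)\le C$.

Let $\kappa=h$, and normalize the embedding $f\colon X\to\DD$ by $f(z)=0$. The
segment $f(\g)$ lies in a closed hyperbolic half-plane at distance $t$ from
$0$. Let $u$ be twice the harmonic measure in $\DD$ of the arc of $\partial\DD$
bounding this half-plane. Then $u\ge1$ on $f(\g)$ and
$u(0)=\frac4\pi\arctan e^{-t}$.

The points $a,b$ divide $\R\cup\{\infty\}$ into two open arcs, and every curve
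joining these arcs in the closed half-plane meets $\g$. So, if $U$ is the
component of $\HH\setminus\g$ containing $z$, then $\partial U\setminus\g$
lies in one of the arcs. Let $v$ be the harmonic measure in $\HH$ of the other
arc. Since $f$ is continuous on $X$ and holomorphic in $\HH$, the maximum
principle gives $v\le u\circ f$ in $U$. But $v=\frac12$ on $\Gamma\cap\HH$.
Hence $t\le\log\cot(\pi/8)$.
\end{proof}

The two metrics can be very different, but they give the same distance to the
real axis up to a bounded error.

\begin{lemma}\label{depth}
For $z\in\HH$ and both metrics, $\rho(z)=\log\Phi(z)+O(1)$. Moreover, the
density of $\kappa$ at $z$ lies between $(1-Ce^{-\rho(z)})/\Imag z$ and
$1/\Imag z$.
\end{lemma}

\begin{proof}
Write $z=x+iy$. The upper bound for the density holds because
$\HH\subset\Omega$, and it implies $\kappa\le h_\HH$ on $\HH$.

Let $t\in G$. If $|z-t|\le\dO(t)/2$, then $\kappa(z,t)\le2$. Otherwise the
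point $t^*=t+i\dO(t)$ satisfies $\kappa(t,t^*)\le2$ and $|z-t^*|\le3|z-t|$, so
\[
\cosh h_\HH(z,t^*)\le1+\frac{9|z-t|^2}{2y\,\dO(t)} .
\]
Taking the infimum over $t$ gives $\rho(z)\le\log\Phi(z)+C$. For the reverse
inequality we may assume that $\Phi(z)$ is large.

\emph{The quasihyperbolic metric.} Suppose that $\Phi(z)>1$. Testing the
definition of $\Phi$ with $t=x$, if $x\in G$, shows that the distance from $x$
to $E$ is at most $y/\Phi(z)$. Hence $\dO(z)\le y(1+1/\Phi(z))\le2y$. So the
density is at least $(1-1/\Phi(z))/y$, which is trivially true also if
$\Phi(z)=1$. This is the required bound, since $1/\Phi\le Ce^{-\rho}$.
Furthermore, for every $t\in G$, \eqref{kformula} gives
\[
k(z,t)\ge\log\frac{|z-t|^2}{2y\,\dO(t)}-C\ge\log\Phi(z)-C .
\]

\emph{The Poincar\'e metric.} After a similarity, $z=i$. Let
$T(w)=(w-i)/(w+i)$ and $\Omega'=T(\Omega)$, and let
$\varphi\colon\DD\to\Omega'$ be a universal covering with $\varphi(0)=0$. Put
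$r=\tanh(\rho(z)/2)$. Then $\varphi(r\DD)\subset\DD$, and there is $\zeta$
with $|\zeta|=r$ such that $w=\varphi(\zeta)$ lies on $\partial\DD$. The
Schwarz lemma gives $|\varphi(\xi)|\le|\xi|/r$ for $|\xi|\le r$. Hence
$|\varphi'(0)|\le1/r$ and $|\varphi'(\zeta)|\ge1/r$. The first inequality says
that $y\lambda_\Omega(z)\ge r\ge1-2e^{-\rho(z)}$. The second gives
\begin{equation}\label{julia}
\lambda_{\Omega'}(w)\le\frac2{1-r^2}\le2e^{\rho(z)} .
\end{equation}

Now let $F=\Phi(i)\ge40\pi$, so that $\dO(t)\le(1+t^2)/F$ on $G$. Write a gap
as $(\tan(\theta-\alpha),\tan(\theta+\alpha))$ with $|\theta|+\alpha\le\pi/2$,
and put $t=\tan\theta$. Since $0\le\cos(\theta\pm\alpha)\le2\cos\theta$,
\[
\dO(t)=\min_\pm\frac{\sin\alpha}{\cos\theta\cos(\theta\pm\alpha)}
\ge\tfrac12(1+t^2)\sin\alpha .
\]
Thus $\alpha\le\pi/F$. As $T(\tan\theta)=-e^{2i\theta}$, each gap is mapped to
an open arc of length at most $\e=4\pi/F\le1/10$.

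For $j=1,2,3$ we can therefore choose $p_j\in\partial\DD\setminus\Omega'$ at
counterclockwise arc distance between $2j\e$ and $(2j+1)\e$ from $w$. The six
distances between $w,p_1,p_2,p_3$ are comparable to $\e$. So the M\"obius map
$M$ sending $p_1,p_2,p_3$ to $0,1,\infty$ satisfies $c\le|M(w)|\le C$ and
$|M'(w)|\ge c/\e$. By \eqref{hempel}, $\lambda_{\Omega'}(w)\ge c/\e$, and
\eqref{julia} yields $\rho(z)\ge\log F-C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{double} and Lemma~\ref{half}, $\hyp(\kappa_\Omega)=W+O(1)$.
Like $W$, the number $\log\Lambda(\Omega)$ is a supremum of $\mu+\ell/2$, now
taken over admissible arcs with $\ell(\tau)=\ell\le2\mu$ on which
$\log\Phi\ge\mu$. Both suprema are nonnegative, and $\mu+\ell/2\le2\mu$. In
comparing them we may thus assume that $\mu$ exceeds a large absolute constant.

By Lemma~\ref{depth}, the density of $\kappa$ is at least $1/(2\Imag z)$
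wherever $\rho\ge C_0$, for an absolute $C_0$. Consequently, for $z,z'\in X$,
\begin{equation}\label{local}
\kappa(z,z')\le r\ \text{ and }\ \rho(z)\ge r+C_0
\quad\Longrightarrow\quad h_\HH(z,z')\le2r .
\end{equation}
Let $\g$ and $\Gamma$ be as in Lemma~\ref{circle}.

Suppose first that $\sigma\subset\g$ has length $\ell\le2\mu$ and that
$\rho\ge\mu$ on $\sigma$. By Lemma~\ref{circle} and \eqref{local}, $\sigma$
lies within $h_\HH$-distance $C$ of the $h_\HH$-geodesic $\Gamma\cap\HH$. Let
$\tau\subset\Gamma$ join two points within this distance of the endpoints of
$\sigma$. By Lemma~\ref{shadow}, every point of $\tau$ is within
$h_\HH$-distance $C$ of $\sigma$. Since $\kappa\le h_\HH$, we get
$\rho\ge\mu-C$ on $\tau$ and $\ell(\tau)\ge\ell-C$. By Lemma~\ref{depth},
$\log\Lambda(\Omega)\ge\mu+\ell/2-C$. Hence $\log\Lambda(\Omega)\ge W-C$.

Conversely, suppose that $\tau\subset\Gamma$ has $\ell(\tau)=\ell\le2\mu$ and
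that $\log\Phi\ge\mu$ on $\tau$. Choose $z',w'\in\g$ within $\kappa$-distance
$C$ of the endpoints of $\tau$, and let $\sigma\subset\g$ join them. By
Lemmas~\ref{circle} and~\ref{shadow}, $\sigma$ lies within $\kappa$-distance
$C$ of $\tau$. So $\rho\ge\mu-C$ on $\sigma$. By Lemma~\ref{depth} and
\eqref{local},
\[
|\sigma|\ge(1-Ce^{-\mu})\,h_\HH(z',w')\ge(1-Ce^{-\mu})(\ell-C)\ge\ell-C,
\]
where the last step uses $\ell\le2\mu$. Thus $W\ge\mu+\ell/2-C$, and
$W\ge\log\Lambda(\Omega)-C$.
\end{proof}

\begin{remark}\label{higher}
Let $E\subsetneq\R^{n-1}$ be closed and nonempty, $G=\R^{n-1}\setminus E$ and
$\Omega=\R^n\setminus E$. Read $\Imag z$ as the last coordinate, $\Real z$ as
the projection to $\R^{n-1}$, and $\HH$ as the upper half-space, and use
semicircles orthogonal to $\R^{n-1}$. The arguments given for $k$ apply without
change. So $\hyp(k_\Omega)=\log\Lambda(\Omega)+O(1)$, with an error independent
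of $n$.
\end{remark}

\section{Some classes of Denjoy domains with extremal constants}

We begin with a simple bound. Let $z$ be a point at height $y$ on an admissible
arc, let $\xi\in G$ be the nearer endpoint of the semicircle, and let
$g\le\infty$ be the length of the gap containing $\xi$. With $s=\min\{y,g/2\}$,
this gap contains a point $t$ with $|t-\xi|\le s\le\dO(t)$. Then
$|z-t|^2\le(1+\sqrt2)^2y^2\le6y^2$, and so
\begin{equation}\label{owngap}
\Phi(z)\le\max\{6,\,12y/g\}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{twothirds}]
Let $\tau$ be admissible. We may assume that $F=\Phi(\tau)\ge12$. Take
$z\in\tau$, with $y,\xi,g$ as above. By \eqref{owngap}, $y\ge Fg/12$. In
particular $g<\infty$, so $\xi>0$ and $g\ge\e\xi/2$. Testing $\Phi(z)$ with
$t=-|z|$ gives $Fy\le4|z|\le4(\xi+\sqrt2\,y)$. Altogether
\[
F\e\xi/24\le y\le8\xi/F .
\]
On either half of a semicircle, the arc between heights $y_1\le y_2$ has
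$\ell\le\log(2y_2/y_1)$. So the part of $\tau$ in either half has
\begin{equation}\label{halfarc}
\ell\le\log\big(384/(\e F^2)\big).
\end{equation}
It follows that
\[
\min\{F^2,Fe^{\ell(\tau)/2}\}\le\min\{F^2,384/(\e F)\}\le(384/\e)^{2/3},
\]
and Theorem~\ref{main} gives the estimate.

For sharpness let $\e$ be small, $a_n=(1+\e)^{n-1}$ and $b_n=(1+\e)^n$. Take a
semicircle of radius $\e^{1/3}$ with endpoints in $G\cap(1,2)$, and let $\tau$
be its part where $y\ge\e^{2/3}$. Then $e^{\ell(\tau)/2}\ge\e^{-1/3}$. Let
$z\in\tau$ and $t\in G$. If $0\le t\le4$, then $\dO(t)\le4\e$, and the quotient
in the definition of $\Phi(z)$ is at least $y/(4\e)$. Otherwise $|z-t|\ge1$ and
$\dO(t)\le|t|\le2|z-t|$, so the quotient is at least $1/(2y)$. Hence
$\Phi(\tau)\ge\e^{-1/3}/4$ and $\Lambda(\Omega)\ge\e^{-2/3}/16$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{porous}]
Write $P=P(\Omega)$. Taking $r=\dO(x)$ shows that $P\ge\frac12$. We claim that
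\[
\tfrac18\sqrt P\le\Lambda(\Omega)\le36P^2 .
\]
With $z,y,\xi$ as above we have $y<\diam G$. So there is $t\in G$ with
$|t-\xi|\le y$ and $\dO(t)\ge y/P$. Hence $\Phi(z)\le6P$, which gives the upper
bound.

For the lower bound, suppose that $x\in G$, $r<\diam G$ and $\dO\le\e r$ on
$G\cap[x-r,x+r]$. We must show that $\Lambda(\Omega)\ge\e^{-1/2}/8$, and we may
assume $\e\le1/16$. Choose $b\in G$ with $|b-x|>r/2$. The semicircle from $x$
to $b$ contains a point $z$ at height $y=\sqrt\e\,r$ with
$|z-x|\le\sqrt2\,y\le r/2$. If $t\in G$ and $|t-x|\le r$, the quotient defining
$\Phi(z)$ is at least $y/(\e r)=\e^{-1/2}$. If $|t-x|>r$, then
$|z-t|\ge|t-x|/2$ and $\dO(t)\le2|t-x|$, so the quotient is at least
$r/(8y)=\e^{-1/2}/8$. Taking $\tau=\{z\}$ proves the claim, and
Theorem~\ref{main} gives the inequalities of the corollary.

To see that $\frac12$ is optimal, let $G=(-\infty,0)\cup(1,1+\e)$ with $\e$
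small. Then $P\ge1/\e$. If $F=\Phi(\tau)\ge12$, then by \eqref{owngap} every
point of $\tau$ has $\xi\in(1,1+\e)$ and $y\ge\e$. The other endpoint of the
semicircle is therefore negative, and $\tau$ lies in one half of the
semicircle. Now \eqref{halfarc} gives $Fe^{\ell(\tau)/2}\le C\e^{-1/2}$, so
$\Lambda(\Omega)\le C\sqrt P$.

To see that $2$ is optimal, let $G=\bigcup_{n\in\Z}(2^n,(1+\e)2^n)$ with $\e$
small. Then $P\le C/\e$: if $r\le4x$ use the gap containing $x$, and if $r>4x$
use the gap with $r/4<2^n\le r/2$. On the semicircle with endpoints $a<b$ in
$G$, consider the arc $\tau$ where $4a\le|z|\le b/4$. On this arc
$\Real z=(|z|^2+ab)/(a+b)\le|z|/2$. So for $t\in G$ we have $|z-t|^2\ge t|z|$,
while $\dO(t)\le\e t$. Thus $\Phi(\tau)\ge1/\e$. Since $\ell(\tau)\to\infty$ as
$b/a\to\infty$, we get $\Lambda(\Omega)\ge\e^{-2}\ge cP^2$.
\end{proof}

If $\Omega$ satisfies \eqref{train} with $a_n\to\infty$ and
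$(b_n-a_n)/a_n\to0$, then the choice $x\in(a_n,b_n)$, $r=x/2$ shows that
$P(\Omega)=\infty$. Together with Corollary~\ref{twothirds}, this recovers both
parts of the main theorem of \cite{HLPRT}.

\section{Beyond Denjoy domains}

Now let $\Omega\subset\C$ be any domain with at least two boundary points. As
Beardon and Pommerenke \cite{BP} showed, the two densities are comparable
except deep inside large annuli. We cut $\Omega$ along circles in these annuli,
in the spirit of the tree decompositions of \cite{RT}.

For $a\in\partial\Omega$ and $z\in\Omega$ put
\[
\beta_a(z)=\inf_{p\in\partial\Omega\setminus\{a\}}\Big|\log\frac{|z-a|}{|p-a|}\Big| .
\]
The domain $\Omega$ is contained in each $\C\setminus\{a,p\}$, and it contains
the annulus of points $\zeta$ with $|\log(|\zeta-a|/|z-a|)|<\beta_a(z)$. So
\eqref{hempel} and the formula for the density of an annulus give
\begin{equation}\label{BP}
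\frac1{5+\beta_a(z)}\le|z-a|\,\lambda_\Omega(z)\le\frac{\pi}{2\beta_a(z)} .
\end{equation}
An \emph{$m$-circle} is a circle in $\Omega$, centred at some
$a\in\partial\Omega$, on which $\beta_a\ge m$. Let $N_m$ be the union of all
$m$-circles. Taking $a$ nearest to $z$ in \eqref{BP}, we get
\begin{equation}\label{thick}
1/(5+m)\le\lambda_\Omega\,\dO\le2\qquad\text{on }\Omega\setminus N_m .
\end{equation}
On an $m$-circle of radius $r$ we have $\dO\ge(1-e^{-m})r$. So for $m\ge10$ its
$k$-diameter is at most $4$ and its $h$-diameter is at most $8$.

The next lemma is a form of the ABC property of Buckley and Herron \cite{BuH}.

\begin{lemma}\label{bounce}
Let $m\ge10$, and let $V\subset\Omega\setminus N_m$ be connected. Then every
$h$-geodesic and every $k$-geodesic with endpoints in $V$ avoids $N_{2m}$.
\end{lemma}

\begin{proof}
Suppose that the geodesic meets a circle $\{|z-a|=r\}$ on which
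$\beta_a=\beta\ge2m$. On the annulus $B=\{e^{-m}r\le|z-a|\le e^mr\}$ we have
$m\le\beta/2\le\beta_a\le3\beta/2$. Hence $V$ lies on one side of $B$. Some
subarc of the geodesic therefore starts on a component of $\partial B$, reaches
$\{|z-a|=r\}$, and returns to the same component.

The $k$-length of this subarc is at least $2m$, while its endpoints are at
$k$-distance at most $4$. By \eqref{BP}, its $h$-length is at least
$2m/(5+3\beta/2)\ge m/\beta$, while its endpoints are joined in $\partial B$ by
an arc of $h$-length at most $\pi^2/\beta$. In both cases the subarc is not
shortest, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(1)]
Let $\kappa$ be one of the two metrics and $\kappa'$ the other, and suppose
that $K=1+\hyp(\kappa')$ is finite. We show that $\hyp(\kappa)\le CK$.

Choose a maximal family of $10$-circles with mutual $k$-distances at least $1$.
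It is locally finite in $\Omega$. Remove these circles from $\Omega$, and call
the relative closures of the remaining components \emph{pieces}. Each circle
separates $\Omega$, so the graph with the pieces as vertices and the circles as
edges is a tree. We first claim that
\begin{equation}\label{piece}
\hyp(V,\kappa_\Omega)\le CK\qquad\text{for every piece }V .
\end{equation}

Suppose that $V$ meets a $20$-circle $\{|z-a|=r\}$. The function
$u(z)=\log(|z-a|/r)$ is $1$-Lipschitz for $k$. By maximality, the $10$-circles
$\{u=\pm10\}$ are at $k$-distance less than $1$ from members $S_\pm$ of the
family. Thus $S_\pm$ lies in the annulus $\{5\le\pm u\le15\}\subset\Omega$. It
winds around this annulus, because it encloses a point of $\partial\Omega$.
Hence $V\subset\{|u|\le15\}$. This set has diameter at most $C$ in both
metrics, and \eqref{piece} follows.

Suppose instead that $V$ avoids $N_{20}$. Let $V'$ be the union of all
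$\kappa$-geodesics with endpoints in $V$. By Lemma~\ref{bounce}, the connected
set $V'$ avoids $N_{40}$, and the $h$-geodesics with endpoints in $V'$ avoid
$N_{80}$. By \eqref{thick}, $h/2\le k\le85h$ on $V'\times V'$. So the sides of
a $\kappa$-geodesic triangle with vertices in $V$ are $85$-bi-Lipschitz arcs
for $\kappa'$. By (T3) the triangle is $CK$-thin for $\kappa'$. As it lies in
$V'$, it is also $CK$-thin for $\kappa$. Now (T2) gives \eqref{piece}.

Take $x_1,\dots,x_4\in\Omega$, and assign to each point a piece containing it.
Suppose that some edge of the tree splits the points two against two, and
choose $p$ on the corresponding circle. If $x_i$ and $x_j$ are on opposite
sides, then $\kappa(x_i,x_j)=\kappa(x_i,p)+\kappa(p,x_j)+O(1)$. So two of the
three sums equal $\sum_i\kappa(x_i,p)+O(1)$, and the third is at most
$\sum_i\kappa(x_i,p)$. The defect is then at most $C$.

If there is no such edge, orient each edge towards the side having at least
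three of the points. Following the arrows, we arrive at a piece $V$ such that
each branch of the tree at $V$ contains at most one of the points. If $x_i$ is
in a branch, choose $p_i$ on the circle joining that branch to $V$. Otherwise
let $p_i=x_i$. Then $p_i\in V$, and
\[
\kappa(x_i,x_j)=\kappa(x_i,p_i)+\kappa(p_i,p_j)+\kappa(p_j,x_j)+O(1),\qquad i\ne j .
\]
So the defects of the two quadruples differ by $O(1)$, and \eqref{piece}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(2)]
The closed $h$-geodesic of $A$ has length $L=2\pi^2/\log(1+\e)\ge2\pi^2/\e$.
Radial projection onto it does not increase $h$-length, so it is isometrically
embedded. Four equally spaced points on it have defect $L/4\ge\pi^2/(2\e)$.

The space $(A,k)$ is the double of $X=A\cap\{\Imag z\ge0\}$ along $S=A\cap\R$,
and $S$ consists of two geodesic lines. Every circle centred on $\partial A$
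meets $\C\setminus A$. So $N_1=\emptyset$, and $h/2\le k\le6h$ by
\eqref{thick}. As in Lemma~\ref{half}, $(X,h)$ embeds isometrically in $\DD$.
By (T3) and (T2), $\hyp(X,k)\le C$.

Let $\g_0$ be a $k$-geodesic in $X$ joining the points $\pm(1+\e/2)$.
Comparison with the semicircle gives $|\g_0|\le2\pi/\e+\pi$. By (T1), every
geodesic of $X$ with endpoints in $S$ lies within an absolute distance $C_1$ of
$S\cup\g_0$. Let $\sigma$ be a subsegment of such a geodesic, with
$\mu=\min_\sigma\rho>C_1$. Its endpoints are within $C_1$ of points of $\g_0$,
and these points are at distance at least $\mu-C_1$ from both ends of $\g_0$.
Hence $|\sigma|\le|\g_0|-2\mu+4C_1$. Segments with $\mu\le C_1$ contribute at
most $2C_1$ to $W$. Thus $W\le\pi/\e+C$, and Theorem~\ref{double} gives
$\hyp(k_A)\le\pi/\e+C$.
\end{proof}

\end{document}
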